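\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\SF}{{\mathcal{F}}}
\newcommand{\SL}{{\mathcal{L}}}
\newcommand{\SB}{{\mathcal{B}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\dist}{{\operatorname{dist}}}
\newcommand{\ev}{{\operatorname{ev}}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{The foliated Weinstein conjecture via an a priori estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Pino and Presas proved that the Reeb vector field of a $3$--dimensional contact foliation in a closed manifold has a closed orbit in the closure of any leaf that is overtwisted or has non--trivial $\pi_2$. We give a simpler proof, in which the theory of finite energy planes is replaced by an elementary $C^0$ estimate for holomorphic discs.
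\end{abstract}

\maketitle

\section{Introduction}

The \textbf{Weinstein conjecture} \cite{Wei} predicts a closed orbit for every Reeb vector field on a closed contact manifold. In dimension $3$ it was established by Hofer \cite{Ho} for manifolds that are overtwisted or have $\pi_2 \neq 0$, and by Taubes \cite{Tau} in general. Del Pino and Presas \cite{PP} extended Hofer's result to the leaves of a foliation, which need not be compact. This note gives a simpler proof of their theorem. The terminology is recalled in Section \ref{sec:concepts}.

\begin{theorem}[del Pino--Presas] \label{thm:main}
Consider a contact foliation $(M^{3+m}, \SF^3, \xi^2)$ with $M$ closed, a $1$--form $\alpha$ defining an extension of $\xi$, and its Reeb vector field $R$. Suppose that a leaf $\SL$ satisfies one of the following conditions:
\begin{itemize}
\item[i.] $(\SL, \xi|_\SL)$ is overtwisted,
\item[ii.] $\pi_2(\SL) \neq 0$.
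\end{itemize}
Then the closure $\overline{\SL}$ contains a closed orbit of $R$.
\end{theorem}

Examples in \cite{PP} show that neither the hypothesis on the leaf nor the passage to its closure can be dropped.

The proof in \cite{PP} follows a family of holomorphic discs in $\R \times \SL$ until its gradient blows up. Rescaling produces a finite energy plane, possibly over another leaf, and a second limit, taken at the puncture of the plane, produces the orbit. This scheme is due to Hofer. It is also used by Bae \cite{Bae} and by Bae, Wiegand and Zehmisch \cite{BWZ} for the related class of virtually contact structures.

We keep the family of discs and replace the rest by one observation. The regular level sets of the $\R$--coordinate of a disc consist of loops transverse to $\xi$. By the coarea formula, the $d\alpha$--area of the disc bounds the integral, over all levels, of the failure of these loops to be Reeb orbits. If there are no closed orbits, each level costs a definite amount of area, so the discs have bounded depth. The maximum principle then keeps them in a compact part of the leaf. There, the argument of Gromov and Eliashberg \cite{Gr,El90} for the tightness of fillable contact structures gives a contradiction.

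In this way we need no Hofer energy, no finite energy planes or cylinders, and no asymptotic analysis at punctures. No holomorphic curve ever leaves $\R \times \SL$. Hofer's theorem is not assumed, and is recovered as the case $m=0$. We quote three standard facts about holomorphic discs, which also underlie \cite{PP}: the implicit function theorem, positivity of intersections, and Gromov compactness. They are stated in Subsection \ref{ssec:quoted}, they are applied within a compact region, and they do not involve Reeb orbits.

Several of the ideas have precedents. That curves of small $d\alpha$--area follow the Reeb flow is shown in \cite{Ho,HWZ} by compactness arguments for curves. Slicing by level sets and the coarea formula are central to the work of Fish and Hofer \cite{FH}. Lemma \ref{lem:loops} is a form of the Palais--Smale property familiar from Floer theory. The closest work is \cite{BWZ}, whose Section 3 derives a horizontal bound from a vertical one. It does so through a monotonicity lemma, where our Lemma \ref{lem:horizontal} uses the maximum principle, and the vertical direction is then treated by bubbling. The contribution of this note is the direct vertical bound, Lemma \ref{lem:vertical}, and the proof that results from it.

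Section \ref{sec:estimate} contains the estimate. Section \ref{sec:main} concludes by the classical method of filling by discs \cite{Bi,BG,Gr,El90,Ho}, which we write out to show that nothing further is needed.

\section{The objects involved} \label{sec:concepts}

Everything is assumed to be smooth. We write $\D \subset \C$ for the closed unit disc, with coordinate $z = x+iy$.

\subsection{Surfaces in contact manifolds}

Let $(\SL^3, \xi = \ker\alpha)$ be a contact manifold, possibly open. It is \textbf{overtwisted} if it contains a contactomorphic copy of a neighbourhood of the disc $\{v=0,\ r \leq \pi\}$ in $(\R^3, \ker(\cos(r)\,dv + r\sin(r)\,d\varphi))$, and \textbf{tight} otherwise. The \textbf{characteristic foliation} of a surface $\Sigma \subset \SL$ is the singular foliation defined by $\alpha|_\Sigma$. A singular point is \textbf{elliptic} if it is non--degenerate of index $+1$. The following preparation is standard; see \cite{Ho} and \cite[Chapter 9]{AH}.

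\begin{lemma} \label{lem:surface}
If $\SL$ is overtwisted or $\pi_2(\SL) \neq 0$, it contains an embedded surface $\Sigma$ of one of the following types.
\begin{itemize}
\item[a.] A disc whose characteristic foliation has one singular point $p$ and has $\partial\Sigma$ as a closed leaf. The remaining leaves start at $p$ and spiral onto $\partial\Sigma$.
\item[b.] A sphere, not null--homotopic in $\SL$, whose characteristic foliation has two singular points $p,q$. All leaves run from $p$ to $q$.
\end{itemize}
Moreover, each singular point is the origin of coordinates $(w,v) \in \C \times \R$ in which
\[ \Sigma = \{v=0\}, \qquad \alpha = dv + \beta_0, \qquad \beta_0 = \tfrac12(w_1dw_2 - w_2dw_1). \]
\end{lemma}
\begin{proof}
In the overtwisted case take $\{v = \varepsilon r^2,\ r \leq \pi\}$ in the model, with $\varepsilon>0$ small. Its foliation is directed by $\sin(r)\partial_r - 2\varepsilon\cos(r)\partial_\varphi$, so it is of type (a), with $p$ elliptic. Otherwise $\SL$ is tight, orientable, and has $\pi_2 \neq 0$. The sphere theorem \cite{He} provides an embedded sphere that is not null--homotopic. By the elimination theorem of Eliashberg, Giroux and Fuchs \cite{El92,Gi}, any sphere in a tight manifold can be isotoped to have the foliation in (b), with $p$ and $q$ elliptic.

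Near a singular point, the Reeb flow and Darboux's theorem give coordinates with $\Sigma = \{v=0\}$ and $\alpha = dv + \beta$, where $\beta = \beta_0 + df$ and $f(w) = O(|w|^2)$. By ellipticity, after a linear area--preserving change of $w$, the vector field $d\beta_0$--dual to $\beta$ has radial component at least $\kappa|w|$, for some $\kappa>0$. Let $\chi(w)$ be a cut--off function with small support, equal to $1$ near $0$, and with $|w||d\chi|$ small. Replace $\Sigma$ by the graph $v = -\chi f$. The induced form is $(1-\chi)\beta + \chi\beta_0 - fd\chi$. Its dual still points outwards, so the type of $\Sigma$ is unchanged. The coordinates $(w, v+\chi f)$ are as required.
\end{proof}

\subsection{Contact foliations and their symplectisations}

A \textbf{contact foliation} $(M,\SF,\xi)$ consists of a foliation $\SF$ of $M$ and a distribution $\xi \subset T\SF$ that is a contact structure on every leaf. A $1$--form $\alpha$ on $M$ defines an \textbf{extension} of $\xi$ if $\ker\alpha \cap T\SF = \xi$. Its \textbf{Reeb vector field} $R$ is the vector field on $M$ that restricts to the Reeb vector field of $\alpha$ on every leaf. We write $\pi_\xi: T\SF \to \xi$ for the projection along $R$.

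Let $j$ be a complex structure on the bundle $\xi \to M$, compatible with $d\alpha$. The \textbf{symplectisation} $\R \times \SL$ of each leaf carries the form $\omega = d(e^t\alpha)$, the $\omega$--compatible almost complex structure $J$ given by $J\partial_t = R$ and $J|_\xi = j$, and the metric
\[ |X|^2 = dt(X)^2 + \alpha(X)^2 + d\alpha(\pi_\xi X, j\pi_\xi X). \]
Since $M$ is closed, the induced distance $\dist_\SL$ on $\SL$ is complete. Closed bounded subsets of $\SL$ are therefore compact.

\section{An a priori estimate for $J$--holomorphic discs} \label{sec:estimate}

Fix a leaf $\SL$ and a number $T>0$. In this section we make the following assumption:
\begin{equation} \label{eq:noOrbits}
\text{$R$ has no closed orbit of period at most $T$ in $\overline{\SL}$.} \tag{$*$}
\end{equation}
Our goal is the next statement.

\begin{proposition} \label{prop:confinement}
There is a constant $K$ with the following property. If $F=(a,u): \D \to \R \times \SL$ is $J$--holomorphic, $a|_{\partial\D} = 0$, and $\int_\D u^*d\alpha \leq T$, then
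\[ -K \leq a(z) \leq 0 \quad\text{and}\quad \dist_\SL(u(z), u(\partial\D)) \leq K \qquad \text{for all } z \in \D. \]
\end{proposition}

Its two halves are Lemmas \ref{lem:vertical} and \ref{lem:horizontal}.

\subsection{Setup}

For $F=(a,u)$, the equation $F_y = JF_x$ reads
\begin{equation} \label{eq:CR}
u^*\alpha = a_x\,dy - a_y\,dx, \qquad \pi_\xi u_y = j\pi_\xi u_x.
\end{equation}
Differentiating the first identity and using the second, we obtain
\begin{equation} \label{eq:laplace}
u^*d\alpha = \Delta a\; dx \wedge dy, \qquad \Delta a = |\pi_\xi\, du(e)|^2 \quad \text{for every unit vector } e \in \C.
\end{equation}
These two identities do not depend on \eqref{eq:noOrbits}. They show that $a$ is subharmonic, that $F$ is constant whenever $a$ is, and that
\begin{equation} \label{eq:exp}
\Delta(e^a) = e^a(|\nabla a|^2 + \Delta a) = e^a|F_x|^2.
\end{equation}

Embed $M$ in some $\R^N$, whose norm we denote by $\|\cdot\|$. Regard $R$ and $\alpha$ as smooth maps from $M$ to $\R^N$ and $(\R^N)^*$. Fix a constant $C$ that is a Lipschitz constant for both and satisfies $\|X\| \leq C|X|$ on $T\SF$.

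\subsection{Transverse loops}

\begin{lemma} \label{lem:loops}
There is $c>0$ such that every loop $\gamma: \R/\tau\Z \to \SL$ with $0 < \tau \leq T$ and $\alpha(\dot\gamma) = 1$ satisfies
\[ E(\gamma) := \int_0^\tau |\dot\gamma - R(\gamma)|^2\, ds \geq c. \]
\end{lemma}
\begin{proof}
Suppose that $E(\gamma_k) \to 0$ for a sequence of such loops. We may assume that $\tau_k \to \tau \in [0,T]$ and $\gamma_k(0) \to b \in \overline{\SL}$. If $\phi_s$ denotes the flow of $R$, the Gronwall and Cauchy--Schwarz inequalities give
\[ \|\gamma_k(s) - \phi_s(\gamma_k(0))\| \leq Ce^{CT}\sqrt{T E(\gamma_k)}, \qquad 0 \leq s \leq \tau_k. \]
Setting $s = \tau_k$ and passing to the limit, we find $\phi_\tau(b) = b$. The set $\overline{\SL}$ is invariant under the flow, so \eqref{eq:noOrbits} forces $\tau = 0$.

Let $l_k$ be the Euclidean length of $\gamma_k$. The constant form $\alpha_{\gamma_k(0)}$ integrates to zero over the loop, and $|\dot\gamma_k|^2 = 1 + |\dot\gamma_k - R|^2$. Hence
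\[ \tau_k = \int_0^{\tau_k} (\alpha_{\gamma_k(s)} - \alpha_{\gamma_k(0)})(\dot\gamma_k)\,ds \leq C\,l_k^2 \leq C^3\tau_k\int_0^{\tau_k}|\dot\gamma_k|^2ds = C^3\tau_k\big(\tau_k + E(\gamma_k)\big). \]
Dividing by $\tau_k$ contradicts $\tau_k + E(\gamma_k) \to 0$.
\end{proof}

\subsection{The vertical bound}

\begin{lemma} \label{lem:vertical}
Every disc as in Proposition \ref{prop:confinement} satisfies $-T/c \leq a \leq 0$.
\end{lemma}
\begin{proof}
The upper bound is the maximum principle. Let $h \in (\min a, 0)$ be a regular value of $a$. The level $\{a=h\}$ is a non--empty union of circles in the interior of $\D$, which we orient as the boundary of $\{a \leq h\}$. By \eqref{eq:CR}, along it we have $u^*\alpha = |\nabla a|\,d\sigma > 0$, where $\sigma$ is arc length in $\D$. By Stokes' theorem and \eqref{eq:laplace},
\[ \int_{\{a=h\}} u^*\alpha = \int_{\{a \leq h\}} u^*d\alpha \leq T. \]
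Choose one of the circles, $S$, and parametrise it by $ds = |\nabla a|\,d\sigma$. Then $\gamma = u|_S$ is a loop as in Lemma \ref{lem:loops}. The circle is traversed with speed $1/|\nabla a|$, so \eqref{eq:laplace} gives $|\dot\gamma - R|^2 = |\pi_\xi\dot\gamma|^2 = \Delta a/|\nabla a|^2$. Therefore
\[ c \leq E(\gamma) = \int_S \frac{\Delta a}{|\nabla a|}\,d\sigma. \]
By Sard's theorem this applies to almost every $h \in (\min a, 0)$. The coarea formula now yields
\[ T \geq \int_\D \Delta a\; dx\,dy \geq \int_{\min a}^0 \left( \int_{\{a=h\}} \frac{\Delta a}{|\nabla a|}\,d\sigma \right) dh \geq c\,|\min a|. \qedhere \]
\end{proof}

\subsection{The horizontal bound}

\begin{lemma} \label{lem:horizontal}
For the discs of Proposition \ref{prop:confinement}, $\dist_\SL(u(z), u(\partial\D))$ is bounded independently of $F$ and $z$.
\end{lemma}
\begin{proof}
For $b \in M$ consider the function $f_b = \|\cdot - b\|^2$ on $M$, pulled back to $\R \times M$. The leafwise $2$--forms $d(df_b \circ J)$ are $\R$--invariant and depend smoothly on $b$. As $M$ is compact, they are bounded by a single constant $C'>0$. Thus
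\[ \Delta(f_b \circ u) = -d(df_b \circ J)(F_x,F_y) \leq C'|F_x|^2. \]
Put $\varepsilon = e^{-T/c}/C'$. By \eqref{eq:exp} and Lemma \ref{lem:vertical}, the function $e^a - \varepsilon\|u-b\|^2$ is subharmonic for every $b \in M$.

Cover $M$ by finitely many foliation charts whose plaques have diameter at most $1$. Choose $\rho>0$ so that each set $\{f_b \leq \rho^2\} \subset M$ lies in one of the charts. Given an interior point $z_0 \in \D$, let $b = u(z_0)$, and let $\Omega$ be the component of $\{z : |z|<1,\ \|u(z)-b\| < \rho\}$ containing $z_0$. The maximum principle provides $z_1 \in \partial\Omega$ with
\[ e^{a(z_1)} - \varepsilon\|u(z_1)-b\|^2 \geq e^{a(z_0)}. \]
Since $u(\overline\Omega)$ lies in one plaque, $\dist_\SL(u(z_0),u(z_1)) \leq 1$. Either $z_1 \in \partial\D$, or $\|u(z_1)-b\| = \rho$. In the second case $e^{a(z_1)} \geq e^{a(z_0)} + \varepsilon\rho^2$, and we repeat the step from $z_1$. Because $0 < e^a \leq 1$, we reach $\partial\D$ in at most $1 + 1/(\varepsilon\rho^2)$ steps.
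\end{proof}

\section{Existence of a periodic orbit in the closure of the leaf} \label{sec:main}

Let $\SL$ be as in Theorem \ref{thm:main}. Take $\Sigma \subset \SL$ from Lemma \ref{lem:surface}, identify it with $\{0\} \times \Sigma$, and set
\[ T = \int_\Sigma |d\alpha|. \]
Near the singular points of $\Sigma$ in $\SL$, let $j$ be the lift to $\xi$ of the complex structure of the $w$--plane. Compatible complex structures form a bundle with contractible fibres, so this choice extends over $M$.

\subsection{The Bishop family}

Let $\Sigma^\circ$ be the complement in $\Sigma$ of the boundary and the singular points. Every leaf in $\Sigma^\circ$ crosses a small circle around $p$ exactly once. This defines a submersion $\theta$ from $\Sigma^\circ$ to the unit circle $\partial\D$ whose fibres are the leaves. We choose the orientation so that $\alpha|_{\Sigma^\circ}$ is a positive multiple of $d\theta$. The \textbf{winding number} of a loop in $\Sigma^\circ$ is the degree of its composition with $\theta$.

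\begin{lemma} \label{lem:boundary}
Let $F=(a,u): (\D,\partial\D) \to (\R \times \SL, \Sigma)$ be $J$--holomorphic and non--constant. Then $a<0$ in the interior, $\partial_r a > 0$ along $\partial\D$, and $u(\partial\D) \subset \Sigma^\circ$. The map $\theta \circ u|_{\partial\D}$ is an orientation--preserving covering, so the winding number is at least $1$. If it equals $1$, then $\int_\D F^*\omega = \int_\D u^*d\alpha \leq T$.
\end{lemma}
\begin{proof}
The function $a$ is subharmonic, non--constant, and zero on $\partial\D$. The claims about $a$ are the strong maximum principle and Hopf's lemma. By \eqref{eq:CR}, $\alpha(\partial_\varphi u) = \partial_r a > 0$ along $\partial\D$. Hence the boundary curve avoids the singular points. It also avoids $\partial\Sigma$, to which it would have to be tangent, and $\theta$ has positive derivative along it. If the winding number is $1$, the curve is embedded and bounds a disc in $\Sigma$. By Stokes' theorem both integrals equal $\int_{\partial\D} u^*\alpha$, which is at most $T$.
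\end{proof}

The surface $\Sigma$ is totally real away from its singular points. So each of these discs has a Maslov index, namely that of the pair $(F^*T(\R \times \SL), F|_{\partial\D}^*T\Sigma)$.

\begin{definition}
A \textbf{Bishop disc} is an embedded $J$--holomorphic disc with boundary in $\Sigma$, winding number $1$, and Maslov index $2$. It is \textbf{normalised} if $\theta(u(z)) = z$ for $z = 1, i, -1$. We denote by $\SB$ the space of normalised Bishop discs, with the $C^\infty$ topology.
\end{definition}

By Lemma \ref{lem:boundary}, each Bishop disc is normalised by a unique M\"obius transformation, which depends continuously on the disc.

Near a singular point, $w$ and $W = t - |w|^2/4 + iv$ are holomorphic coordinates on $\R \times \SL$, since $dW = dt + i\alpha - \frac12\bar w\,dw$. In them $\Sigma = \{W = -|w|^2/4\}$. For small $s>0$, the maps
\[ D_s(z) = (W,w) = (-s^2/4,\ sz) \]
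are Bishop discs, and they shrink to the singular point as $s \to 0$. The next lemma is well known; compare \cite[Section 4.2]{Ho} and \cite[Proposition 7]{Nie}.

\begin{lemma} \label{lem:local}
A Bishop disc whose boundary passes sufficiently close to a singular point is a reparametrisation of one of the $D_s$.
\end{lemma}
\begin{proof}
Let $U$ be a small compact neighbourhood of the singular point in $(-\infty,0] \times \SL$. On $U$, the function $H = \operatorname{Re}(W+W^2)$ is at most $\frac12\operatorname{Re}W - v^2$, so it has a strict maximum at the singular point. If $F$ passes close enough to that point, the maximum of $H \circ F$ over $F^{-1}(U)$ is attained only where $F^{-1}(U)$ is a neighbourhood in $\D$. Near any maximum point, $W \circ F$ is constant by the maximum principle. At points of $\partial\D$, where $W \circ F$ is real, we apply Schwarz reflection first. The set of maximum points is thus open and closed, so $W \circ F \equiv -s^2/4$ on $\D$ for some $s>0$. Then $w \circ F$ is a holomorphic map of degree one from $(\D,\partial\D)$ to $(s\D, s\,\partial\D)$, hence a biholomorphism.
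\end{proof}

\subsection{Three standard facts} \label{ssec:quoted}

In the following statements, $P$ is a totally real surface without boundary in a symplectic $4$--manifold with a compatible $J$. A disc means a $J$--holomorphic disc with boundary in $P$.

\begin{proposition}[Implicit function theorem; \cite{Ho}, see also \cite{Ye} and {\cite[Theorem 3.1]{Bae}}] \label{prop:IFT}
Let $F$ be an embedded disc of Maslov index $2$. There is an embedding $(s,z) \mapsto F_s(z)$ of $(-\varepsilon,\varepsilon) \times \D$ such that $F_0 = F$ and each $F_s$ is a disc. Every disc sufficiently $C^\infty$--close to $F$ is a reparametrisation of some $F_s$.
\end{proposition}

\begin{proposition}[Positivity of intersections; \cite{McD,MW}] \label{prop:embedded}
Let $F$ be a $C^\infty$ limit of embedded discs. If $F$ is an embedding near $\partial\D$ and $F^{-1}(F(\partial\D)) = \partial\D$, then $F$ is an embedding.
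\end{proposition}

\begin{proposition}[Gromov compactness; \cite{Gr,FZ}] \label{prop:Gromov}
Let $F_k$ be discs of bounded area, with images in a compact set and boundaries in a compact subset $Q \subset P$. A subsequence converges to a finite tree of $J$--holomorphic spheres and discs with boundary in $Q$. For large $k$, the boundary classes of the limit discs add up to that of $F_k$ in $H_1(P)$. If the tree has exactly one non--constant component and this is a disc, the subsequence converges to it in $C^\infty$ after M\"obius reparametrisations.
\end{proposition}

For us, $P$ will be $\Sigma$ minus its singular points, with a thin open collar attached to $\partial\Sigma$ in type (a). It is an annulus, and the winding number identifies $H_1(P)$ with $\Z$.

\subsection{Proof of Theorem \ref{thm:main}}

Suppose, for a contradiction, that \eqref{eq:noOrbits} holds. Consider the leaf $\ell = \theta^{-1}(1) \cong \R$ of the characteristic foliation and the evaluation map
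\[ \ev: \SB \to \ell, \qquad \ev(a,u) = u(1). \]
As in \cite{GZ}, the point is that such a map is a covering.

\begin{lemma} \label{lem:compact}
Let $F_k \in \SB$ be a sequence with $\ev(F_k)$ bounded away from the singular points. Then a subsequence converges in $\SB$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:local}, the entire boundaries of the $F_k$ stay away from the singular points, and so lie in a compact subset of $P \cap \Sigma$. Their areas are at most $T$ by Lemma \ref{lem:boundary}. By Proposition \ref{prop:confinement}, their images lie in a compact subset of $\R \times \SL$. Hence Proposition \ref{prop:Gromov} applies.

All spheres in the limit are constant because $\omega$ is exact. By Lemma \ref{lem:boundary}, each non--constant disc in the limit has winding number at least $1$. These numbers add up to $1$, so there is exactly one such disc $F$, and a subsequence converges to it in $C^\infty$ after reparametrisation. In particular $F$ has Maslov index $2$. Lemma \ref{lem:boundary} shows that $F$ meets the hypotheses of Proposition \ref{prop:embedded}, so it is a Bishop disc. Normalising gives convergence in $\SB$.
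\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The space $\SB$ is non--empty, since it contains the normalised $D_s$. By Proposition \ref{prop:IFT}, it is locally an interval of discs with pairwise disjoint boundaries, so $\ev$ is a local homeomorphism. By Lemma \ref{lem:compact}, $\ev$ is proper. It is therefore a covering of the line $\ell$, and it has a continuous section $b \mapsto F_b = (a_b,u_b)$.

If $\Sigma$ is of type (a), take points $b_k \in \ell$ converging to a point of $\partial\Sigma$. By Lemma \ref{lem:compact}, a subsequence of $F_{b_k}$ converges in $\SB$. The boundary of the limit meets $\partial\Sigma$, which contradicts Lemma \ref{lem:boundary}.

If $\Sigma$ is of type (b), Lemma \ref{lem:local} shows that $F_b$ shrinks to $p$ or $q$ as $b$ tends to the corresponding end of $\ell$. Thus $(b,z) \mapsto u_b(z)$ extends continuously to the compactification of $\ell \times \D$ by its two ends, which is a $3$--ball. The boundary of this ball is mapped to $\Sigma$. The poles go to $p$ and $q$, and each parallel goes to a loop of winding number $1$ in $\Sigma \setminus \{p,q\}$. The boundary map has degree $\pm1$, so $\Sigma$ is null--homotopic in $\SL$, a contradiction.

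Hence \eqref{eq:noOrbits} fails, and $\overline{\SL}$ contains a closed orbit of $R$.
\end{proof}

\begin{remark}
The orbit found has period at most $\int_\Sigma |d\alpha|$. It can also be taken to be contractible in $M$. Indeed, Lemma \ref{lem:vertical} only uses loops that are contractible in $\SL$, and the orbit arising in the proof of Lemma \ref{lem:loops} is then a uniform limit of such loops. So it suffices to exclude contractible orbits in \eqref{eq:noOrbits}.
\end{remark}

\begin{remark}
The dimension of the leaves plays no role in Section \ref{sec:estimate}. Proposition \ref{prop:confinement} therefore holds for contact foliations of any dimension in a closed manifold.
\end{remark}

\end{document}
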